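\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ccl}{\mathcal{C}^{\rm cl}}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\title{Capacity Region of Bosonic MIMO Broadcast Channels with Gaussian
Receivers and Arbitrary Quantum Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the capacity region of the two-receiver multimode bosonic
Gaussian broadcast channel when each receiver performs a fixed Gaussian
measurement, such as homodyne or heterodyne detection, and the transmitter
may prepare arbitrary quantum states. There is a common message and one
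further message for each receiver, which may be private or confidential. We
assume neither degradedness nor phase symmetry. Non-Gaussian states and
entanglement across channel uses turn out not to help: every achievable rate
triple is reached by classical modulation of a single pure Gaussian state. We
also relate the region to that of the classical Gaussian MIMO broadcast
channel, and show that coherent states are optimal for every
phase-insensitive network with heterodyne receivers.
\end{abstract}

\section{Introduction}

We consider a multimode optical transmitter connected to two receivers by a
bosonic Gaussian channel. Each receiver applies a fixed Gaussian measurement
to its share of the field and decodes from the outcomes. The transmitter is
limited only by the second moments of its field, so it may send non-Gaussian
states and may entangle different channel uses. It has one message for both
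receivers and one for each receiver alone. Either individual message may have
to be hidden from the other receiver. We call this model the {\it bosonic
multiple-input multiple-output (MIMO) broadcast channel with Gaussian
receivers}, and we ask whether Gaussian states are optimal for it.

Three lines of earlier work border on this model. The first concerns a single
receiver, where the question is known as the Gaussian optimizer conjecture.
It was proved for phase-insensitive channels in~\cite{GHG}, and for noisy
single-mode homodyne and heterodyne detection in~\cite{Holevo,HF}. It has
recently been proved for all single-mode Gaussian channels~\cite{Ji,ALG} and
for all multimode ones~\cite{GA}. We claim no novelty for a single receiver.
The second line concerns the bosonic broadcast channel. Guha, Shapiro and
Erkmen~\cite{GSE} found the homodyne and heterodyne rate regions of a beam
splitter driven by coherent states. They also gave the region for
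unrestricted receivers, conditional on an entropy conjecture. That region has
now been established for the degraded pure-loss channel through the entropy
photon-number inequality~\cite{EPnI}. The third line concerns the classical
Gaussian MIMO broadcast channel, to which our model reduces when the
transmitter only displaces a fixed Gaussian state. Its capacity region is
known for private messages~\cite{WSS}, and, in the presence of a common
message, for two confidential messages~\cite{EU,LLPS}, two private
messages~\cite{GN}, and one message of each kind~\cite{GP}.

These results leave our question open. The single-receiver theorems bound one
output entropy from below. For scalar degraded receivers, such a bound can be
combined with the argument of Bergmans~\cite{Bergmans}. In general, however,
a converse must control differences between the entropies of two incomparable
receivers, at several levels of conditioning. This difficulty already appears
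for a balanced beam splitter with one homodyne and one heterodyne receiver.
To our knowledge, no capacity region with arbitrary quantum inputs was known
for general non-degraded Gaussian receivers, even without a common message.

In this paper we obtain the capacity region for all such channels and all
three secrecy patterns. The converse is built on the key idea of Ekrem and
Ulukus~\cite{EU}. They take the Karush--Kuhn--Tucker (KKT) multipliers of the
Gaussian rate problem and, by channel enhancement~\cite{WSS}, merge the two
users into one virtual receiver. The true receivers are kept for the common
message and the secrecy terms. An extremal inequality from~\cite{WLSSV} then
shows that the KKT point is optimal among all inputs. Two obstacles arise for
quantum inputs. The noise is no longer independent of the signal, since the
transmitter can shape it. In addition, the enhanced receiver may need a
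negative noise covariance, and then it does not exist. We remove the first
obstacle by extracting from any code a pure Gaussian state that bounds the
Fisher information of the outcomes (Lemma~\ref{lem:seed}). We remove the
second by replacing the enhanced receiver with a segment of virtual receivers
that joins the two true ones, and by proving a new extremal inequality along
this segment (Lemma~\ref{lem:extremal}).

Both steps use older tools. Lemma~\ref{lem:seed} rests on the splitting of
momentum fluctuations into a Fisher information and a phase gradient, which
goes back to Stam~\cite{Stam} and Hall~\cite{Hall}. The gradient of the wave
function is also central in~\cite{Holevo,HF}. Proofs of classical extremal
inequalities by integrating Fisher information along a path appear
in~\cite{LV,EU2,WC}. Our segment can be viewed as a continuous counterpart of
the Csisz\'ar-sum step in~\cite{GN}.

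Finally, we examine the connections to the classical channel. We explain how
our virtual receivers are related to the enhanced receiver of~\cite{EU}. We
then show that the quantum and classical problems coincide, with coherent
states as the optimal inputs, whenever the network and the measurements are
phase-insensitive.

\section{Channel Model and Main Result}

The transmitter controls $m$ modes with quadratures
$\hat X=(\hat q_1,\ldots,\hat q_m,\hat p_1,\ldots,\hat p_m)^\top$, where
$[\hat X_a,\hat X_b]=\ii\Omega_{ab}$ and
$\Omega=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. The
quantum covariance matrices form the set
\begin{align}
\cQ=\{K \text{ real symmetric}: K+\tfrac{\ii}{2}\Omega\succeq 0\}.
\end{align}
We use the following standard facts~\cite{Serafini}. Every $K\in\cQ$ is
positive definite, with $|K|\geq 4^{-m}$. Equality holds exactly when the
Gaussian state with covariance $K$ is pure, and we then call $K$ {\it pure}.
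The vacuum has covariance $I/2$. Every $K\in\cQ$ satisfies $K\succeq\gamma$
for some pure $\gamma$. All logarithms are natural.

A {\it Gaussian measurement} is specified by a real $r\times 2m$ matrix $H$
and a real symmetric matrix $\Sigma$ with
\begin{align}
\Sigma+\tfrac{\ii}{2}H\Omega H^\top\succeq 0. \label{valid}
\end{align}
When it is applied to each of $n$ channel uses in a joint state $\rho$, the
outcomes $\xi^n=(\xi_1,\ldots,\xi_n)$ have the characteristic function
\begin{align}
\E\, e^{\ii\sum_\ell z_\ell^\top\xi_\ell}
=\tr\Big[\rho\, e^{\ii\sum_\ell z_\ell^\top H\hat X_\ell}\Big]\,
e^{-\frac12\sum_\ell z_\ell^\top\Sigma z_\ell}. \label{measurement}
\end{align}
In our channel, the pair $(Y_1,Y_2)$ is the outcome of such a measurement,
and receiver $j$ observes $Y_j\in\mathbb R^{r_j}$. We write $H_j$ and
$\Sigma_j$ for the corresponding rows of $H$ and diagonal block of $\Sigma$.
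Any Gaussian channel followed by local Gaussian measurements has this form.
After discarding redundant coordinates, we may assume
$H_jH_j^\top+\Sigma_j\succ0$. Ideal homodyne detection, for which
$\Sigma_j=0$, is allowed.

The messages $W_0,W_1,W_2$ are independent and uniform on finite sets.
Receiver $j$ must decode $(W_0,W_j)$ from $Y_j^n$. A code assigns to each
message triple an arbitrary, possibly mixed, state of the $nm$ input modes.
The average $\bar\rho$ of these states must satisfy
\begin{align}
S_n:=\frac1n\sum_{\ell=1}^n \operatorname{Re}\tr\big[\bar\rho\,
\hat X_\ell\hat X_\ell^\top\big]\preceq S \label{constraint}
\end{align}
for a given $S\in\cQ$. We set $\theta_j=1$ if $W_j$ is confidential and
$\theta_j=0$ if it is merely private, and we require
\begin{align}
\frac{\theta_1}{n}I(W_1;W_0,W_2,Y_2^n)\to0,\qquad
\frac{\theta_2}{n}I(W_2;W_0,W_1,Y_1^n)\to0. \label{secrecy}
\end{align}
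Secrecy is thus measured against the other receiver's measurement record. By
symmetry, we assume $\theta_1\leq\theta_2$. A triple $(R_0,R_1,R_2)\geq0$ is
achievable if some sequence of codes has vanishing error probability,
satisfies (\ref{constraint})--(\ref{secrecy}), and has
$\liminf\frac1nH(W_j)\geq R_j$ for each $j$. The achievable triples form a
closed convex set, the capacity region $\cC(S)$.

For $\gamma\in\cQ$ with $\gamma\preceq S$, let $\Ccl(S,\gamma)$ be the
capacity region of the classical channel
\begin{align}
Y_j=H_jX+Z_j,\quad Z_j\sim\mathcal N(0,H_j\gamma H_j^\top+\Sigma_j),\quad
\frac1n\sum_\ell\E[X_\ell X_\ell^\top]\preceq S-\gamma, \label{classical}
\end{align}
with the same messages and secrecy requirements, and with stochastic
encoding. Put $c_j(K)=\frac12\log|H_jKH_j^\top+\Sigma_j|$. For a chain
$\mathbf K=(K_0,K_1,K_2)$ with
\begin{align}
S\succeq K_0\succeq K_1\succeq K_2\succeq\gamma, \label{chain}
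\end{align}
we define
\begin{align}
R_{0j}(\mathbf K)&=c_j(S)-c_j(K_0),\qquad j=1,2, \label{R0}\\
R_1(\mathbf K)&=c_1(K_0)-c_1(K_1)-\theta_1\,[c_2(K_0)-c_2(K_1)],\\
R_2(\mathbf K)&=c_2(K_1)-c_2(K_2)-\theta_2\,[c_1(K_1)-c_1(K_2)]. \label{R2}
\end{align}
Let $\cR_{12}(S,\gamma)$ consist of the nonnegative triples that satisfy
\begin{align}
R_0\leq\min_jR_{0j}(\mathbf K),\qquad R_1\leq R_1(\mathbf K),\qquad
R_2\leq R_2(\mathbf K) \label{region}
\end{align}
for some chain (\ref{chain}). Let $\cR_{21}(S,\gamma)$ be the same region
with the roles of the receivers exchanged.

\begin{Theo}\label{thm:main}
The capacity region of the bosonic MIMO broadcast channel with Gaussian
receivers is
\begin{align}
\cC(S)=\bigcup_{\gamma\ {\rm pure},\ \gamma\preceq S}\Ccl(S,\gamma)
=\bigcup_{\gamma\ {\rm pure},\ \gamma\preceq S}\conv\cR(S,\gamma),
\end{align}
where $\cR=\cR_{12}\cup\cR_{21}$ if $\theta_1=\theta_2=0$, and $\cR=\cR_{12}$
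otherwise.
\end{Theo}

According to Theorem~\ref{thm:main}, the transmitter should choose one pure
Gaussian state, which we call the {\it seed}, and displace it by a classical
codeword in every channel use. The common message has signal covariance
$S-K_0$. The individual messages have signal covariances $K_0-K_1$ and
$K_1-K_2$, and they are dirty-paper coded. The rate expressions are the
classical ones, except that the innermost covariance must obey the
uncertainty relation $K_2\in\cQ$ in place of $K_2\succeq0$. The best seed
depends on the operating point, because squeezing costs energy and may help
one receiver at the expense of the other. Setting $R_0=R_1=0$ and
$\theta_2=1$ gives the secrecy capacity of the wiretap channel with Gaussian
receivers.

\subsection{Aligned Channel}

We call the channel {\it aligned} if both receivers see the outcome $\xi$ of
one Gaussian measurement through additional classical noise,
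\begin{align}
Y_j=\xi+Z_j,\qquad Z_j\sim\mathcal N(0,N_j),\qquad N_j\succ0. \label{aligned}
\end{align}
No order between $N_1$ and $N_2$ is assumed. For an aligned channel,
$(H,\Sigma)$ denotes the parameters of $\xi$, so that
$c_j(K)=\frac12\log|HKH^\top+\Sigma+N_j|$. We prove Theorem~\ref{thm:main}
for aligned channels in Section~\ref{sec:aligned}, and pass to general
channels by a limit in Section~\ref{sec:general}.

\subsection{Capacity Region under an Energy Constraint}

Let $G\succ0$, and replace (\ref{constraint}) by $\tr(GS_n)\leq P$. A mean
photon number of at most $\bar n$ corresponds to $G=I/2$ and $P=\bar n+m/2$.

\begin{Cor}\label{cor:energy}
Under this constraint, the capacity region is the union of $\cC(S)$ over all
$S\in\cQ$ with $\tr(GS)\leq P$.
\end{Cor}

The proof is given together with the converse in Section~\ref{sec:converse}.

\section{Proof of Theorem~\ref{thm:main} for the Aligned Case}
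\label{sec:aligned}

\subsection{Achievability}

This part does not use alignment. We need the following classical result. It
is the achievability part of~\cite{GN} for $(\theta_1,\theta_2)=(0,0)$,
of~\cite{GP} for $(0,1)$, and of~\cite{EU,LLPS} for $(1,1)$.

\begin{Lem}\label{lem:ach}
Let $S\succeq K_0\succeq K_1\succeq K_2$ with $K_2\in\cQ$. Every nonnegative
triple satisfying (\ref{region}) belongs to $\Ccl(S,K_2)$. If
$\theta_1=\theta_2$, the same holds with the receivers exchanged.
\end{Lem}

If $\gamma\preceq K_2$, a classical encoder can add independent Gaussian
noise of covariance $K_2-\gamma$ to its input. Hence
$\Ccl(S,K_2)\subseteq\Ccl(S,\gamma)$, and time-sharing gives
$\conv\cR(S,\gamma)\subseteq\Ccl(S,\gamma)$.

Next, take any code for (\ref{classical}). In place of the symbol $x$, send
the Gaussian state with mean $x$ and covariance $\gamma$. By
(\ref{measurement}), receiver $j$ sees exactly the channel (\ref{classical}),
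so the error probability and the leakage of each receiver are unchanged. The
state has second moments $\gamma+xx^\top$, so (\ref{constraint}) holds.
Therefore
\begin{align}
\conv\cR(S,\gamma)\subseteq\Ccl(S,\gamma)\subseteq\cC(S). \label{inclusions}
\end{align}

\subsection{Converse}\label{sec:converse}

Fix a code of length $n$, and define
\begin{align}
nI_{0j}&=I(W_0;Y_j^n),\qquad j=1,2,\\
nI_1&=I(W_1;Y_1^n|W_0)-\theta_1I(W_1;Y_2^n|W_0),\\
nI_2&=I(W_2;Y_2^n|W_0,W_1)-\theta_2I(W_2;Y_1^n|W_0,W_1).
\end{align}
We call the weights $\mu=(\mu_0,\mu_1,\mu_2)\geq0$ {\it admissible} if
\begin{align}
\mu_0\geq(1-\theta_1)\mu_1\geq(1-\theta_2)\mu_2. \label{admissible}
\end{align}
Our main task is to find a pure $\gamma\preceq S$, depending on the code but
not on $\mu$, such that for all admissible weights
\begin{align}
\mu_0\min_jI_{0j}+\mu_1I_1+\mu_2I_2\leq\Psi_\mu(S,\gamma), \label{goal}
\end{align}
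where, with the maximum taken over the chains (\ref{chain}),
\begin{align}
\Psi_\mu(S,\gamma)=\max_{\mathbf K}\ \mu_0\min_jR_{0j}(\mathbf K)
+\mu_1R_1(\mathbf K)+\mu_2R_2(\mathbf K). \label{Psi}
\end{align}

Put $V_0=W_0$, $V_1=(W_0,W_1)$ and $V_2=(W_0,W_1,W_2)$. For a finite-valued
variable $V$ and a matrix $N\succ0$, let $\zeta^n=\xi^n+Z^n$, where the
$Z_\ell\sim\mathcal N(0,N)$ are independent of each other and of $(V,\xi^n)$.
Let $\sigma_\ell=\nabla_{\zeta_\ell}\log f(\zeta^n|V)$ be the $\ell$th block
of the conditional score, and define
\begin{align}
h_V(N)=\frac1n h(\zeta^n|V),\qquad
F_V(N)=\frac1n\sum_{\ell=1}^n\E[\sigma_\ell\sigma_\ell^\top]. \label{hF}
\end{align}
The next lemma is the only place where the converse uses the quantum nature
of the input.

\begin{Lem}\label{lem:seed}
For every Gaussian measurement $(H,\Sigma)$ and every code satisfying
(\ref{constraint}), there is a pure $\gamma\preceq S$ such that
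\begin{align}
F_{V_2}(N)\preceq(H\gamma H^\top+\Sigma+N)^{-1}
\qquad\text{for all } N\succ0. \label{fisher}
\end{align}
\end{Lem}

We prove Lemma~\ref{lem:seed} in Appendix~\ref{app:seed}. With this $\gamma$,
set
\begin{align}
T=HSH^\top+\Sigma,\qquad \Gamma=H\gamma H^\top+\Sigma.
\end{align}
By (\ref{measurement}) and (\ref{constraint}),
$\frac1n\sum_\ell\E[\xi_\ell\xi_\ell^\top]\preceq T$. The map
$K\mapsto A=HKH^\top+\Sigma$ takes the chains (\ref{chain}) onto the chains
\begin{align}
T\succeq A_0\succeq A_1\succeq A_2\succeq\Gamma. \label{Achain}
\end{align}
To see that it is onto, put $D=H(S-\gamma)^{1/2}$ and let $D^+$ be the
pseudo-inverse. If $0\preceq A-\Gamma\preceq DD^\top$, then
$Q=D^+(A-\Gamma)(D^+)^\top$ satisfies $0\preceq Q\preceq I$ and
$DQD^\top=A-\Gamma$. Thus
$K=\gamma+(S-\gamma)^{1/2}Q(S-\gamma)^{1/2}$ is a preimage of $A$, and this
choice preserves order.

We may therefore compute (\ref{Psi}) over the chains (\ref{Achain}), with
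$c_j$ replaced by
\begin{align}
g_j(A)=\tfrac12\log|2\pi e(A+N_j)|.
\end{align}
We may also assume $T\succ\Gamma$. Otherwise, we run the argument below with
$T+\beta I$ in place of $T$ and let $\beta\downarrow0$. The maximum converges
by compactness.

For $\lambda\in[0,1]$ and $\bar\lambda=1-\lambda$, define
\begin{align}
\begin{aligned}
a_0&=\mu_1-\mu_0\lambda,& a_1&=-\mu_1-\theta_2\mu_2,& a_2&=\theta_2\mu_2,\\
b_0&=-\theta_1\mu_1-\mu_0\bar\lambda,\quad& b_1&=\theta_1\mu_1+\mu_2,\quad&
b_2&=-\mu_2.
\end{aligned}\label{ab}
\end{align}
Admissibility gives $a_k+b_k\leq0$ for $k=0,1,2$. From now on,
$(A_0,A_1,A_2)$ denotes a maximizing chain, and we write $A_{-1}=T$ and
$A_3=\Gamma$.

\begin{Lem}\label{lem:KKT}
There are $\lambda\in[0,1]$ and $M_0,\ldots,M_3\succeq0$ such that
\begin{align}
a_k(A_k+N_1)^{-1}+b_k(A_k+N_2)^{-1}&=M_k-M_{k+1},\qquad k=0,1,2,\label{KKT1}\\
M_k(A_{k-1}-A_k)&=0,\qquad k=0,1,2,3,\label{KKT2}
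\end{align}
and such that $\lambda R_{01}+\bar\lambda R_{02}=\min_jR_{0j}$ at the
maximizer.
\end{Lem}

The proof is in Appendix~\ref{app:KKT}. We now introduce the virtual
receivers that both users share. For $A\succeq0$ and $t\in[0,1]$, define the
noise covariance $\tilde N_A(t)$ by
\begin{align}
\big(A+\tilde N_A(t)\big)^{-1}=t(A+N_1)^{-1}+(1-t)(A+N_2)^{-1}.
\label{virtual}
\end{align}
These receivers always exist, and they improve from one layer to the next.

\begin{Lem}\label{lem:virtual}
We have $\tilde N_A(t)\succ0$. If $A\succeq A'\succeq0$, then
$\tilde N_A(t)\succeq\tilde N_{A'}(t)$.
\end{Lem}

Lemma~\ref{lem:virtual} is proved in Appendix~\ref{app:virtual}. In
Appendix~\ref{app:extremal}, we use it to prove the following extremal
inequality.

\begin{Lem}\label{lem:extremal}
Let $V_0,V_1,V_2$ be finite-valued, with $V_{k-1}$ a function of $V_k$, and
let $\Gamma\succeq0$. Let $\xi^n$ be any random sequence with
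$\frac1n\sum_\ell\E[\xi_\ell\xi_\ell^\top]\preceq T$ and
$F_{V_2}(N)\preceq(\Gamma+N)^{-1}$ for all $N\succ0$. Suppose that
$a_k+b_k\leq0$ for each $k$, and that a chain (\ref{Achain}) satisfies
(\ref{KKT1})--(\ref{KKT2}) for some $M_0,\ldots,M_3\succeq0$. Then
\begin{align}
\sum_{k=0}^2\big[a_kh_{V_k}(N_1)+b_kh_{V_k}(N_2)\big]
\leq\sum_{k=0}^2\big[a_kg_1(A_k)+b_kg_2(A_k)\big]. \label{extremal}
\end{align}
\end{Lem}

With $\lambda$ taken from Lemma~\ref{lem:KKT}, we obtain
\begin{align}
&\mu_0\min_jI_{0j}+\mu_1I_1+\mu_2I_2\nonumber\\
&\quad\leq\mu_0(\lambda I_{01}+\bar\lambda I_{02})+\mu_1I_1+\mu_2I_2\\
&\quad=\frac{\mu_0}{n}\big[\lambda h(Y_1^n)+\bar\lambda h(Y_2^n)\big]
+\sum_{k=0}^2\big[a_kh_{V_k}(N_1)+b_kh_{V_k}(N_2)\big]\label{s1}\\
&\quad\leq\mu_0\big[\lambda g_1(T)+\bar\lambda g_2(T)\big]
+\sum_{k=0}^2\big[a_kg_1(A_k)+b_kg_2(A_k)\big]\label{s2}\\
&\quad=\Psi_\mu(S,\gamma).\label{s3}
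\end{align}
Here (\ref{s1}) expands the mutual informations into entropies. Inequality
(\ref{s2}) combines the Gaussian maximum entropy bound with
Lemmas~\ref{lem:seed}, \ref{lem:KKT} and~\ref{lem:extremal}. Equality
(\ref{s3}) uses (\ref{R0})--(\ref{R2}), (\ref{ab}) and the last claim of
Lemma~\ref{lem:KKT}. This proves (\ref{goal}). Since $V_2$ is symmetric in
the two users, the same $\gamma$ also works when the receivers are exchanged.

It remains to deduce the converse from (\ref{goal}). This step does not use
alignment. Let $R=(R_0,R_1,R_2)$ be achievable. Fano's inequality and
(\ref{secrecy}) give $R_0\leq\liminf\min_jI_{0j}$ and $R_j\leq\liminf I_j$
for $j=1,2$. The pure matrices below $S$ form a compact set, so the seeds
$\gamma_n$ of the codes converge along a subsequence to a pure
$\gamma\preceq S$. The function $\Psi_\mu$ is upper semicontinuous in
$(S,\gamma)$, because maximizing chains have convergent subsequences and
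$c_j$ is continuous on $\cQ$. Hence
\begin{align}
\mu\cdot R\leq\Psi_\mu(S,\gamma)\qquad\text{for all admissible }\mu,
\label{weighted}
\end{align}
and likewise with the receivers exchanged.

If a chain has $R_2(\mathbf K)<0$, we replace $K_2$ by $K_1$. If it has
$R_1(\mathbf K)<0$, we replace $K_0$ by $K_1$. Neither change lowers any
rate. Thus $\Psi_\mu(S,\gamma)=\mu\cdot R^*$ for some
$R^*\in\cR_{12}(S,\gamma)$.

Now let $\mu\geq0$ be arbitrary. The second inequality in (\ref{admissible})
is automatic if $\theta_2=1$. If $\theta_1=\theta_2=0$, we arrange it by
exchanging the receivers when necessary. If the first inequality fails, then
$\theta_1=0$ and $\mu_0<\mu_1$, and $\mu'=(\mu_1,\mu_1,\mu_2)$ is admissible.
Taking $R^*$ for the weights $\mu'$, we get
\begin{align}
\mu\cdot R\leq\mu'\cdot R\leq\mu'\cdot R^*=\mu\cdot(0,R_0^*+R_1^*,R_2^*).
\end{align}
The last triple lies in $\cR_{12}(S,\gamma)$, as one sees by replacing $K_0$
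with $S$. So for every $\mu\geq0$, some point of $\cR(S,\gamma)$ has weighted
sum at least $\mu\cdot R$. The set $\conv\cR(S,\gamma)$ is compact, convex,
and closed under lowering coordinates within the nonnegative orthant. It
therefore contains $R$. Together with (\ref{inclusions}), this proves
Theorem~\ref{thm:main} for aligned channels.

For Corollary~\ref{cor:energy}, we apply (\ref{goal}) to each code with its
own matrix $S_n$ in place of $S$. The pairs $(S_n,\gamma_n)$ lie in a compact
set because $G\succ0$. The argument above applies to a subsequential limit
$(S,\gamma)$, which satisfies $\tr(GS)\leq P$. Achievability is immediate.

\section{Proof of Theorem~\ref{thm:main} for the General Case}
\label{sec:general}

Alignment was used only to prove (\ref{goal}), so it suffices to prove
(\ref{goal}) for a general channel. Fix a code, and let $\gamma$ be given by
Lemma~\ref{lem:seed} for the joint outcome $\xi=(Y_1,Y_2)$. For $\alpha>0$,
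consider the aligned channel $Y_j^\alpha=\xi+Z_j$ with
\begin{align}
N_1=\begin{pmatrix}\alpha I_{r_1}&0\\0&\alpha^{-1}I_{r_2}\end{pmatrix},\qquad
N_2=\begin{pmatrix}\alpha^{-1}I_{r_1}&0\\0&\alpha I_{r_2}\end{pmatrix}.
\end{align}
The proof of (\ref{goal}) used neither reliability nor secrecy. Hence
(\ref{goal}) holds for the same code on this channel, with a seed $\gamma$
that does not depend on $\alpha$. We let $\alpha\to0$ on both sides.

On the right, we scale the last $r_2$ rows and columns of
$HKH^\top+\Sigma+N_1$ by $\sqrt\alpha$. This gives
\begin{align}
\alpha^{r_2}\,|HKH^\top+\Sigma+N_1|\longrightarrow|H_1KH_1^\top+\Sigma_1|
\end{align}
uniformly on $\gamma\preceq K\preceq S$. The limit is bounded away from zero
there, and the factor $\alpha^{r_2}$ cancels in (\ref{R0})--(\ref{R2}). The
same holds for receiver 2. So the right side of (\ref{goal}) tends to
$\Psi_\mu(S,\gamma)$ for the original channel.

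On the left, each term has the form $I(W;Y_j^{\alpha,n}|V)$ with $W$ and $V$
finite-valued. Take $j=1$. The output $Y_1^\alpha$ is equivalent to
$(Y_1+\sqrt\alpha Z',\sqrt\alpha Y_2+Z'')$, where $Z'$ and $Z''$ are
independent standard Gaussian vectors. This pair converges to $(Y_1,Z'')$, so
lower semicontinuity of mutual information gives
\begin{align}
\liminf_{\alpha\to0}I(W;Y_1^{\alpha,n}|V)\geq I(W;Y_1^n|V).
\end{align}
In the other direction, data processing and the maximum entropy bound give
\begin{align}
I(W;Y_1^{\alpha,n}|V)
&\leq I(W;Y_1^n|V)+I(W;\sqrt\alpha Y_2^n+Z''^n|V,Y_1^n)\\
&\leq I(W;Y_1^n|V)+\frac n2\log\big|I+\alpha(H_2SH_2^\top+\Sigma_2)\big|.
\end{align}
Hence $I(W;Y_1^{\alpha,n}|V)\to I(W;Y_1^n|V)$, and the same holds for $j=2$.
This proves (\ref{goal}) for the original channel, and completes the proofs
of Theorem~\ref{thm:main} and Corollary~\ref{cor:energy}.

\section{Connections to the Classical Gaussian MIMO Broadcast Channel}

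We now address two questions: i) why the enhanced receiver of~\cite{EU} has
to be replaced, and ii) when a quantum transmitter can do better than one
that sends coherent states.

For the first question, take $\theta_1=\theta_2=1$ and
$\nu=\mu_1+\mu_2>0$. Condition (\ref{KKT1}) with $k=1$ says that the two
expressions
\begin{align}
(A_1+\tilde N)^{-1}:=(A_1+N_1)^{-1}+M_1/\nu=(A_1+N_2)^{-1}+M_2/\nu
\end{align}
agree. This is the enhancement of~\cite{EU}. Comparing with (\ref{virtual}),
we find
\begin{align}
\big(A_1+\tilde N_{A_1}(t)\big)^{-1}
=(A_1+\tilde N)^{-1}-\big[tM_1+(1-t)M_2\big]/\nu.
\end{align}
Our virtual receivers are thus obtained from the enhanced one by giving back
a convex combination of the two multipliers.

For a classical input we have $\Gamma=0$, and the enhanced noise $\tilde N$
is a valid covariance. For a quantum input it need not be. As an example, let
$r=1$, $N_1=N_2=N$, $T>\Gamma>0$ and $\mu_0>0$. The maximizer is
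$A_0=A_1=A_2=\Gamma$, with $M_0=0$ and $M_1=\mu_0/(\Gamma+N)$. Then
\begin{align}
\tilde N=\frac{\nu N-\mu_0\Gamma}{\nu+\mu_0},
\end{align}
which is negative for large $\mu_0$. If $\xi$ is an ideal homodyne outcome,
such a receiver would have to remove part of the quantum fluctuations of the
input. The receivers (\ref{virtual}) avoid this, and the multipliers cancel
between adjacent layers instead of being absorbed into the noise.

For the second question, we call the channel {\it phase-insensitive} if there
is a block-diagonal orthogonal matrix $O=O_1\oplus O_2$ with $O^2=-I$,
$H\Omega=OH$ and $O\Sigma O^\top=\Sigma$. This covers every network of beam
splitters, phase shifters, phase-insensitive amplifiers and thermal noise
that ends in heterodyne detectors.

\begin{Cor}\label{cor:coherent}
For a phase-insensitive channel, $\cC(S)=\Ccl(S,I/2)$ whenever
$\Omega S\Omega^\top=S$. Under a mean photon number constraint, the entire
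capacity region is achieved with coherent states.
\end{Cor}

To prove this, we apply the phase shift $\hat X\mapsto\Omega\hat X$ to every
use of a given code. By (\ref{measurement}), the outcome changes from $\xi$
to $O\xi$, and each receiver can undo this change. Now send the original code
followed by the shifted code, with independent messages. The doubled code has
the same rates and normalized leakage, and at most twice the error
probability. Its moment matrix $(S_n+\Omega S_n\Omega^\top)/2$ commutes with
$\Omega$ and has the same trace as $S_n$. It lies below $S$ if
$S_n\preceq S=\Omega S\Omega^\top$.

For the doubled code, $F_{V_2}(\alpha I)$ is invariant under conjugation by
$O$, for every $\alpha>0$. Let $\gamma$ be its seed from
Lemma~\ref{lem:seed}, and put $\bar\gamma=(\gamma+\Omega\gamma\Omega^\top)/2$.
Inverting (\ref{fisher}) and averaging the result with its conjugate by $O$,
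we get
\begin{align}
F_{V_2}(\alpha I)^{-1}\succeq H\bar\gamma H^\top+\Sigma+\alpha I.
\end{align}
Any $K\in\cQ$ that commutes with $\Omega$ satisfies $K\succeq I/2$, since
$K\succeq\pm\ii\Omega/2$ and $\ii\Omega$ has eigenvalues $\pm1$. This applies
to $\bar\gamma$ and to the moment matrix of the doubled code. Hence
(\ref{fisher}) holds with $\gamma=I/2$ for every $N=\alpha I$. By
(\ref{F3}) in Appendix~\ref{app:extremal}, it then holds for every $N\succ0$.
The converse therefore goes through with the vacuum as seed, which proves
Corollary~\ref{cor:coherent}.

Without phase symmetry, squeezing can strictly enlarge the region. Suppose
that one mode is split with transmissivities $0<\eta_1\leq\eta_2$, where
$\eta_1+\eta_2\leq1$, and that both receivers measure $\hat q$. Put
$\nu_j=(1-\eta_j)/(2\eta_j)$. A seed with position variance $v$ has momentum
variance at least $1/(4v)$. With mean photon number $\bar n>0$, the second
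moment of $\hat q$ is then at most $u(v)=2\bar n+1-1/(4v)$, and diagonal
matrices attain this value. For private messages and $R_0=0$,
Corollary~\ref{cor:energy} and~\cite{Bergmans} give the region
\begin{align}
R_1\leq\frac12\log\frac{u(v)+\nu_1}{w+\nu_1},\qquad
R_2\leq\frac12\log\frac{w+\nu_2}{v+\nu_2},\qquad 0<v\leq w\leq u(v).
\end{align}
The coherent-state region of~\cite{GSE} is the part with $v=1/2$. It is
strictly smaller, because $(u(v)+\nu_2)/(v+\nu_2)$ has a negative derivative
at $v=1/2$.

\section{Conclusions}

We have found the capacity region of the two-receiver bosonic MIMO broadcast
channel with Gaussian receivers and arbitrary quantum inputs, for a common
message and any combination of private and confidential messages. Classical
modulation of one pure Gaussian state achieves every point of the region. The
converse adapts the shared virtual receiver of~\cite{EU} to a setting in which
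the enhanced channel may not exist. Our argument does not cover three or more
non-degraded receivers, or receivers and eavesdroppers that may perform
arbitrary quantum measurements.

\appendix

\section{Proof of Lemma~\ref{lem:seed}}\label{app:seed}

We first realize $\xi$ as a position measurement. By the complex conjugate of
(\ref{valid}), there are real $r\times r$ matrices $G_1,G_2$ with
\begin{align}
\Sigma-\tfrac{\ii}{2}H\Omega H^\top
=\tfrac12(G_1+\ii G_2)(G_1+\ii G_2)^\dagger.
\end{align}
For each channel use, adjoin $r$ vacuum modes with quadratures $\hat X'$ and
symplectic form $\Omega'$, and put $H'=[G_2\ \ G_1]$. Comparing real and
imaginary parts gives $H'H'^\top/2=\Sigma$ and
$H'\Omega'H'^\top=-H\Omega H^\top$. The components of $H\hat X+H'\hat X'$
therefore commute, and measuring them produces the law (\ref{measurement}).

Their coefficient vectors span an isotropic subspace, which we extend to a
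Lagrangian one. This gives a symplectic change of coordinates to quadratures
$(\hat q,\hat p)$ of $d=m+r$ modes, in which $H\hat X+H'\hat X'=C\hat q$ for
some matrix $C$. We use the Schr\"odinger representation in these
coordinates.

Decompose each code state into its eigenvectors. Let $U$ consist of $V_2$ and
the index of the eigenvector. Given $U$, the input and the vacuum modes have
a wave function $\psi_U\in L^2(\mathbb R^{dn})$. Its second moments are
finite, so $\nabla\psi_U$ and $\|q^n\|\psi_U$ are square integrable. Draw
$q^n$ from the density $|\psi_U|^2$. We may then take $\xi_\ell=Cq_\ell$.
Define real vectors $s_\ell$ and $w_\ell$ by
\begin{align}
\frac{\nabla_{q_\ell}\psi_U}{\psi_U}=\frac12s_\ell+\ii w_\ell.
\end{align}
Thus $s_\ell$ is the score of $|\psi_U|^2$, and $w_\ell$ is the gradient of
the phase. The zero set of $\psi_U$ contributes to none of the integrals
below, because $\nabla\psi_U=0$ almost everywhere on
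it~\cite[Theorem~6.19]{LiebLoss}.

Let $(q,s,w)$ be $(q_\ell,s_\ell,w_\ell)$ at an independent uniform time
$\ell$, and put $F=\E[ss^\top]$ and $B=\E[ws^\top]$. We need three
identities. First, integration by parts gives
\begin{align}
\E[qs^\top]=-I,
\end{align}
which forces $F\succ0$. Second, $B$ is symmetric. Indeed, for two coordinates
$a,b$ of the same channel use,
$\int\partial_a\bar\psi\,\partial_b\psi$ is real by Plancherel's theorem,
while its imaginary part is
$\frac12\int|\psi|^2(s_aw_b-w_as_b)$. Third, since $\hat p=-\ii\nabla$, the
averaged second-moment matrix of $(\hat q,\hat p)$ is
\begin{align}
\Lambda=\E\left[\begin{pmatrix}q\\w\end{pmatrix}
\begin{pmatrix}q\\w\end{pmatrix}^{\!\top}\right]
+\begin{pmatrix}0&0\\0&F/4\end{pmatrix}.
\end{align}
Projecting $(q,w)$ linearly onto $s$ can only reduce its second moments.
Hence
\begin{align}
\Lambda&\succeq\begin{pmatrix}-I\\B\end{pmatrix}F^{-1}
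\begin{pmatrix}-I\\B\end{pmatrix}^{\!\top}
+\begin{pmatrix}0&0\\0&F/4\end{pmatrix}\\
&=\begin{pmatrix}I&0\\-B&I\end{pmatrix}
\begin{pmatrix}F^{-1}&0\\0&F/4\end{pmatrix}
\begin{pmatrix}I&0\\-B&I\end{pmatrix}^{\!\top}=:\gamma_{\rm tot}.
\label{gammatot}
\end{align}
The middle factor in (\ref{gammatot}) is pure. The outer factor is symplectic
because $B$ is symmetric. So $\gamma_{\rm tot}$ is a pure covariance matrix
of $d$ modes.

We now return to the coordinates $(\hat X,\hat X')$, in which
$\gamma_{\rm tot}\preceq\Lambda\preceq S\oplus I/2$. The block of
$\gamma_{\rm tot}$ belonging to the adjoined modes is a quantum covariance
matrix. It has determinant at least $4^{-r}$ and lies below $I/2$, so it
equals $I/2$. The positive semi-definite matrix
$(S\oplus I/2)-\gamma_{\rm tot}$ then has a zero diagonal block, and so its
off-diagonal blocks vanish. Thus $\gamma_{\rm tot}=\gamma\oplus I/2$, where
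$\gamma\preceq S$ is pure. Computing the covariance of $C\hat q$ under
$\gamma_{\rm tot}$ in both coordinate systems, we get
\begin{align}
CF^{-1}C^\top=H\gamma H^\top+\Sigma=\Gamma. \label{CFC}
\end{align}

Finally, let $\zeta^n$ and $\sigma_\ell$ be as in (\ref{hF}) with $V=V_2$.
Differentiating the Gaussian kernel in the density of $\zeta^n$ gives
$N\sigma_\ell=-\E[Z_\ell|\zeta^n,V_2]$. Integrating by parts in $q_\ell$
gives $C^\top\sigma_\ell=\E[s_\ell|\zeta^n,V_2]$. By (\ref{CFC}),
\begin{align}
(\Gamma+N)\sigma_\ell=\E\big[CF^{-1}s_\ell-Z_\ell\,\big|\,\zeta^n,V_2\big].
\end{align}
Conditional expectation reduces second moments, and $Z_\ell$ is centered and
independent of $s_\ell$. Averaging over $\ell$, we obtain
$(\Gamma+N)F_{V_2}(N)(\Gamma+N)\preceq CF^{-1}C^\top+N=\Gamma+N$, which is
(\ref{fisher}).

\section{Proof of Lemma~\ref{lem:KKT}}\label{app:KKT}

We introduce a scalar $\tau$ and maximize $\mu_0\tau+\mu_1R_1+\mu_2R_2$
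subject to $\tau\leq R_{01}$, $\tau\leq R_{02}$ and (\ref{Achain}). All of
these functions are smooth near the feasible set, since $N_j\succ0$. As
$T\succ\Gamma$, there is a chain in which every inequality of (\ref{Achain})
is strict. Moving toward that chain while decreasing $\tau$ fast enough makes
all the linearized constraints strict. Robinson's constraint qualification
therefore holds, and Lagrange multipliers exist~\cite[Theorem~3.9]{BS}.

The Lagrangian is
\begin{align}
\mu_0\tau+\mu_1R_1+\mu_2R_2+\sum_{j=1}^2\lambda_j(R_{0j}-\tau)
+\frac12\sum_{k=0}^3\tr\big[M_k(A_{k-1}-A_k)\big],
\end{align}
with $\lambda_j\geq0$ and $M_k\succeq0$. Stationarity in $\tau$ gives
$\lambda_1+\lambda_2=\mu_0$, so we can write $\lambda_1=\mu_0\lambda$ and
$\lambda_2=\mu_0\bar\lambda$. If $\mu_0>0$, complementary slackness gives
$\lambda R_{01}+\bar\lambda R_{02}=\min_jR_{0j}$. If $\mu_0=0$, we choose
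$\lambda$ so that this holds. Stationarity in $A_k$ is (\ref{KKT1}).
Complementary slackness also gives $\tr[M_k(A_{k-1}-A_k)]=0$, which implies
(\ref{KKT2}) because both factors are positive semi-definite.

\section{Proof of Lemma~\ref{lem:virtual}}\label{app:virtual}

For positive definite $P_1$ and $P_2$, minimizing a quadratic under a linear
constraint gives
\begin{align}
x^\top\big[tP_1^{-1}+(1-t)P_2^{-1}\big]^{-1}x
=\min_{tx_1+(1-t)x_2=x}\ t\,x_1^\top P_1x_1+(1-t)\,x_2^\top P_2x_2.
\end{align}
Apply this with $P_j=A+N_j$ and subtract $x^\top Ax$. The result is
\begin{align}
x^\top\tilde N_A(t)x=\min_{tx_1+(1-t)x_2=x}\ &t\,x_1^\top N_1x_1
+(1-t)\,x_2^\top N_2x_2\nonumber\\
&+t(1-t)(x_1-x_2)^\top A(x_1-x_2).
\end{align}
The right side is positive for $x\neq0$ and is nondecreasing in $A$. This
proves both claims.

\section{Proof of Lemma~\ref{lem:extremal}}\label{app:extremal}

For $A\succeq0$ and $N\succ0$, define
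\begin{align}
\phi_V^A(N)&=\tfrac12\log|2\pi e(A+N)|-h_V(N),\\
E_V^A(N)&=(A+N)F_V(N)(A+N)-(A+N).
\end{align}
Both vanish if, given $V$, the $\xi_\ell$ are independent Gaussian vectors
with covariance $A$. We first record some of their properties.

De Bruijn's identity~\cite{PV} states that
$dh_V(N)=\frac12\tr[F_V(N)\,dN]$. In terms of $J=(A+N)^{-1}$, for which
$dN=-J^{-1}(dJ)J^{-1}$, it becomes
\begin{align}
d\phi_V^A=\tfrac12\tr\big[E_V^A\,dJ\big]. \label{F1}
\end{align}
Moreover, $\phi_V^A(N)\to0$ as the smallest eigenvalue of $N$ tends to
infinity, because
$\frac12\log|2\pi eN|\leq h_V(N)\leq\frac12\log|2\pi e(T+N)|$.

If $V$ is a function of $V'$, the score given $V$ is a conditional
expectation of the score given $V'$. Hence
\begin{align}
E_V^A(N)\preceq E_{V'}^A(N). \label{F2}
\end{align}

Next, let $\Delta\succeq0$. Add independent noise
$Z'_\ell\sim\mathcal N(0,\Delta)$ to $\zeta_\ell$, and call the resulting
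sequence $\zeta'^n$ and its score $\sigma'_\ell$. Then
$\sigma'_\ell=\E[\sigma_\ell|\zeta'^n,V]$ and
$\Delta\sigma'_\ell=-\E[Z'_\ell|\zeta'^n,V]$, so that
\begin{align}
(A+N+\Delta)\sigma'_\ell
=\E\big[(A+N)\sigma_\ell-Z'_\ell\,\big|\,\zeta'^n,V\big].
\end{align}
Taking second moments and averaging over $\ell$ gives the following form of
the Fisher information inequality:
\begin{align}
E_V^A(N+\Delta)\preceq E_V^A(N). \label{F3}
\end{align}

The second-moment matrix of $(A+N)\sigma_\ell+\zeta_\ell$ is positive
semi-definite, and $\E[\sigma_\ell\zeta_\ell^\top]=-I$. Expanding it and
averaging over $\ell$ gives
\begin{align}
E_V^A(N)\succeq A-T. \label{F4}
\end{align}

Finally, if $M$ is symmetric and $MA=MA'$, then
$(A+N)M(A+N)=(A'+N)M(A'+N)$, and so
\begin{align}
\tr\big[ME_V^A(N)\big]=\tr\big[ME_V^{A'}(N)\big]. \label{F5}
\end{align}

We now bound the contribution of one layer. Fix $k$, and write
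$J_j=(A_k+N_j)^{-1}$, $\phi_j=\phi_{V_k}^{A_k}(N_j)$ and
\begin{align}
\bar E_k=\int_0^1E_{V_k}^{A_k}\big(\tilde N_{A_k}(t)\big)\,dt.
\end{align}
Integrating (\ref{F1}) along the segment from $J_2$ to $J_1$ gives
\begin{align}
\phi_1-\phi_2=\tfrac12\tr\big[(J_1-J_2)\bar E_k\big]. \label{difference}
\end{align}
Integrating it along the ray from $0$ to $J_2$ gives
\begin{align}
\phi_2=\frac12\int_0^1\tr\Big[J_2\,E_{V_k}^{A_k}
\big([(1-t)J_2]^{-1}-A_k\big)\Big]\,dt
\leq\tfrac12\tr\big[J_2\bar E_k\big]. \label{ray}
\end{align}
The integrand is bounded, by (\ref{F3}) and (\ref{F4}). For the inequality,
note that $(1-t)J_2\preceq tJ_1+(1-t)J_2$. The noise covariance in the
integrand is therefore at least $\tilde N_{A_k}(t)$, and (\ref{F3}) applies.

The left side of (\ref{extremal}) minus its right side is a sum over $k$. Its
$k$th term is
\begin{align}
-a_k\phi_1-b_k\phi_2&=-a_k(\phi_1-\phi_2)-(a_k+b_k)\phi_2\\
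&\leq-\tfrac12\tr\big[(a_kJ_1+b_kJ_2)\bar E_k\big]\label{l1}\\
&=\tfrac12\tr\big[(M_{k+1}-M_k)\bar E_k\big],\label{l2}
\end{align}
where (\ref{l1}) uses (\ref{difference}), (\ref{ray}) and $a_k+b_k\leq0$, and
(\ref{l2}) uses (\ref{KKT1}). Summing over $k$, it suffices to show that
\begin{align}
-\tr[M_0\bar E_0]+\sum_{k=1}^2\tr\big[M_k(\bar E_{k-1}-\bar E_k)\big]
+\tr[M_3\bar E_2]\leq0. \label{telescope}
\end{align}
We show that each of these terms is at most zero.

For the first term, (\ref{F4}) and (\ref{KKT2}) give
$\tr[M_0\bar E_0]\geq\tr[M_0(A_0-T)]=0$.

For $k=1,2$ and each $t$, we have
\begin{align}
\tr\Big[M_kE_{V_{k-1}}^{A_{k-1}}\big(\tilde N_{A_{k-1}}(t)\big)\Big]
&\leq\tr\Big[M_kE_{V_{k-1}}^{A_{k-1}}\big(\tilde N_{A_k}(t)\big)\Big]
\label{m1}\\
&\leq\tr\Big[M_kE_{V_k}^{A_{k-1}}\big(\tilde N_{A_k}(t)\big)\Big]\label{m2}\\
&=\tr\Big[M_kE_{V_k}^{A_k}\big(\tilde N_{A_k}(t)\big)\Big].\label{m3}
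\end{align}
Here (\ref{m1}) follows from Lemma~\ref{lem:virtual} and (\ref{F3}),
(\ref{m2}) from (\ref{F2}), and (\ref{m3}) from (\ref{KKT2}) and (\ref{F5}).
Integrating over $t$ gives $\tr[M_k\bar E_{k-1}]\leq\tr[M_k\bar E_k]$.

For the last term, (\ref{KKT2}) and (\ref{F5}) give
$\tr[M_3E_{V_2}^{A_2}(N)]=\tr[M_3E_{V_2}^{\Gamma}(N)]$ for every $N\succ0$.
The hypothesis $F_{V_2}(N)\preceq(\Gamma+N)^{-1}$ says that
$E_{V_2}^\Gamma(N)\preceq0$. Hence $\tr[M_3\bar E_2]\leq0$. This proves
(\ref{telescope}) and the lemma.

\end{document}
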